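\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pv}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\per}{per}

\title{\textbf{Hierarchical Clustering With Confidence,\\ Without Normality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Bien and Panigrahi attach to each merge of a randomized dendrogram a p-value that is exactly uniform given the merges, provided that the noise is spherical Gaussian. They also bound the probability of overestimating the number of clusters, but only on the event that the algorithm has made no wrong merge. We keep their algorithm and remove both restrictions.

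Suppose that one feature is independent of the others within each true cluster. Then, for every linkage and whatever the distributions, each node has an exact conditional p-value in closed form. A second test, based on the parity of permutations, bounds from below the number of true clusters in any node. It gives an estimate that satisfies $\bbP(\widehat K>K^*\mid\text{dendrogram})\le\alpha$. For complete, Ward and centroid linkage, this test attains the minimax detection rate of the Gaussian model at every node holding a fixed fraction of the data. If normality and independence are both dropped, no valid test can detect two Gaussian clusters.
\end{abstract}

\section{Introduction}

A dendrogram displays clusters whether or not the population contains any. Classical tests cannot decide which of them are real, because the groups being compared were chosen to look different. A valid test must account for the way the dendrogram was built.

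Wu, Bien and Panigrahi \cite{WBP} do this by drawing each merge from a softmax distribution. Their main result (Theorems 1 and 2 there) is a p-value for each merge that is exactly uniform given the merge history. It holds for any linkage when the observations are independent $\mathcal N(\mu_i,\sigma^2I_p)$ vectors. From these p-values they build an estimate $\widehat K_{\rm WBP}$ of the true number of clusters $K^*$. Their Theorem 3 states that
\begin{equation}\label{eq:wbp}
\bbP\big(\{\widehat K_{\rm WBP}>K^*\}\cap\cT\big)\le\alpha,
\end{equation}
where $\cT$ is the event that no merge joins different true clusters until $K^*$ clusters remain. They study power by simulation, and they leave distribution-free inference, even in an asymptotic sense, as an open problem.

In this paper we obtain distribution-free inference for the same algorithm in finite samples. We also replace \eqref{eq:wbp} by a bound that does not involve $\cT$ and that holds given the dendrogram.

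\subsection{Related work and contributions}

Conditional inference after selection is developed in \cite{FST}, and its randomized form in \cite{TT}. For hierarchical clustering of Gaussian data, exact conditional tests were given by Gao, Bien and Witten \cite{GBW} for known covariance and by Yun and Barber \cite{YB} for unknown spherical covariance. Chen and Gao \cite{CG} recently allowed an arbitrary unknown covariance, still under normality. Their model and ours both contain that of \cite{WBP}, and neither contains the other.

Two recent approaches avoid normality by changing what is clustered. Dharamshi, Zou and Witten \cite{DZW} cluster a noisy copy of the data. Jha et al.\ \cite{Jha} cluster on some features and test others, under an independence condition. In our setting the algorithm sees every entry of the data, including those being tested.

When features are independent within clusters, the number of clusters bounds the rank of their joint distribution. Kasahara and Shimotsu \cite{KS} used this fact to estimate it, and Kwon and Mbakop \cite{KM} added finite-sample guarantees. Gassiat and Naulet \cite{GN} study minimax estimation of the order of a Gaussian mixture. These guarantees are unconditional, so they do not apply to a node selected from a dendrogram. Our parity test is a determinantal form of the rank condition that survives the conditioning.

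Our contributions are as follows.
\begin{itemize}[leftmargin=*]
\item Section \ref{sec:alg} recalls the algorithm. We show that $\cT$ is exponentially unlikely and cannot be deleted from \eqref{eq:wbp}.
\item Section \ref{sec:pvals} extends the exact conditional guarantee of \cite{WBP} to arbitrary feature distributions (Theorems \ref{thm:law} and \ref{thm:exact}).
\item Section \ref{sec:K} tests, for every $k$, whether a node contains at most $k$ true clusters. This gives a lower confidence bound for $K^*$ that is valid given the dendrogram (Theorems \ref{thm:parity} and \ref{thm:K}).
\item Section \ref{sec:power} proves detection rates and a matching lower bound (Theorems \ref{thm:power} and \ref{thm:root}, Proposition \ref{prop:limits}). We know of no earlier optimal rate for a conditional test after hierarchical clustering.
\end{itemize}
Several tools are borrowed. Our two-sample statistic is Mood's median statistic, and for $k=1$ the parity is Kendall's concordance sign. Weighted permutation distributions appear in \cite{BWBS}. The variance bound for sums of conditionally centered terms follows Chatterjee \cite{Cha}, and Lemma \ref{lem:soft}(a) is a max-information bound in the sense of \cite{Dwork}.

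\section{Randomized hierarchical clustering}\label{sec:alg}

Let $X\in\mathbb R^{n\times p}$ with $p\ge2$. A linkage assigns a dissimilarity $d(M;X)\ge0$ to each pair $M=(A,B)$ of disjoint clusters. Algorithm 1 of \cite{WBP} starts from singletons. At each step, let $\cM$ be the set of pairs of current clusters, and let $\bar d$ be the average of $d$ over $\cM$. The algorithm merges $M$ with probability
\begin{equation}\label{eq:soft}
\frac{e^{-y_M}}{\sum_{M'\in\cM}e^{-y_{M'}}},\qquad y_M=\frac{d(M;X)}{\tau\,\bar d}.
\end{equation}
Here $\tau>0$ is the parameter called $\tau^*$ in \cite{WBP}, and we set $y_M=1/\tau$ if $\bar d=0$.

The \emph{level} of a step is the number of clusters just before it. The dendrogram $T$ is the ordered list of all $n-1$ merges, and its \emph{nodes} are the clusters that occur. Write $C^{(t)}$ for the node formed at step $t$. Let $w_T(X)$ be the probability of $T$, which is the product of the factors \eqref{eq:soft}. Let $u$ be the uniform distribution on dendrograms.

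\begin{lemma}\label{lem:soft}
The following hold at every step, for all data and linkages.
\begin{enumerate}[label=(\alph*)]
\item The pair $M$ is chosen with probability at most $e^{1/\tau-y_M}/|\cM|$. Hence $w_T(X)\le e^{n/\tau}u(T)$, and the value of $y_M$ at the chosen pair is stochastically at most $1/\tau+\mathrm{Exp}(1)$.
\item A set containing a fraction $\rho$ of $\cM$ has probability at least $\rho e^{-1/(\rho\tau)}$.
\end{enumerate}
\end{lemma}

Part (b) shows that wrong merges keep occurring, however far apart the clusters are.

\begin{proposition}\label{prop:T}
Suppose that there are two true clusters of size $n/2$.
\begin{enumerate}[label=(\alph*)]
\item For any data and linkage, $\bbP(\cT)\le(1-\frac49e^{-9/(4\tau)})^{\lfloor n/4\rfloor}$.
\item Let $n_{\min}\ge1$ be the size cutoff in Algorithm 2 of \cite{WBP}, and let $n\ge2n_{\min}+4$. There is $c(n,\tau)>0$ with the following property. In the Gaussian model, for every $\alpha$ and every positive spending sequence, $\liminf\bbP(\widehat K_{\rm WBP}>K^*)\ge c(n,\tau)$ as the distance between the two means tends to infinity.
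\end{enumerate}
\end{proposition}

Thus \eqref{eq:wbp} carries no information for large $n$, and removing $\cT$ requires a different estimate. All proofs are in the Appendix.

\section{Conditional inference without normality}\label{sec:pvals}

\subsection{Model and null hypotheses}

The rows of $X$ are independent, and row $i$ has a fixed unknown label $z_i$. Write $X_i=(U_i,V_i,Z_i)$, where $U_i$ and $V_i$ are two features chosen in advance and $Z_i$ collects the rest. Our only further assumption is
\begin{equation}\label{eq:model}
V_i\text{ is independent of }(U_i,Z_i),\text{ and its distribution depends only on }z_i.
\end{equation}
The distributions are unknown, and they may be discrete or heavy-tailed. Let $K^*(C)$ be the number of labels among the rows in $C$, and let $K^*=K^*([n])$. For a node $C$ and $k\ge1$, consider
\[
H_{0,k}(C):\quad K^*(C)\le k.
\]
The model of \cite{WBP} satisfies \eqref{eq:model}, with one label for each distinct mean. In that model $H_{0,1}(C^{(t)})$ is their null hypothesis for merge $t$. We condition on all of $T$. By averaging, our guarantees also hold given only the first $t$ merges.

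\subsection{Test statistic and preliminaries}

Fix a node $C$ with $N$ rows and an integer $0\le m\le N/2$. Choose a subset $G\subseteq C$, which may depend on $T$ and on $(U_i,Z_i)_{i\le n}$. For example, $G$ may be one of the two clusters merged to form $C$.

Rank the values $V_i$, $i\in C$, breaking ties at random. The \emph{window} is the middle $2m$ ranks, starting at $\lfloor N/2\rfloor-m+1$. Let $I_-$ and $I_+$ be its lower and upper halves. Among the rows ranked in the window, let $G_1$ be those in $G$ and $G_0$ the others. Put $g=|G_1|$. The test statistic is
\[
R=\#\{i\in G_1:\text{ the rank of }V_i\text{ lies in }I_+\}.
\]

As in \cite{YB,WBP}, we place the data on a one-parameter curve. Order $I_+$ uniformly at random, subject to the ranks held by $G_1$ coming first. Order $I_-$ independently in the same way. The auxiliary statistic $\cA$ consists of
\begin{itemize}[nosep]
\item these two orderings;
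\item the sorted values of $(V_i)_{i\in C}$, and all other entries of $X$;
\item the ranks of the rows of $C$ outside the window;
\item the relative order of the ranks within $G_1$, and within $G_0$.
\end{itemize}
For $\max(0,g-m)\le r\le\min(g,m)$, define $X(r;\cA)$ as follows. Give $G_1$ the first $r$ ranks in the ordering of $I_+$ and the first $g-r$ ranks in the ordering of $I_-$. Give $G_0$ the rest of the window. Keep the relative order within $G_1$ and within $G_0$, and assign each row the $V$-value of its new rank. By construction, $X(R;\cA)=X$.

\begin{lemma}\label{lem:hyper}
Suppose that $C$, $m$ and the rule for $G$ are fixed in advance. Under $H_{0,1}(C)$, $\bbP(R=r\mid\cA)$ is proportional to $\ell(r)=\binom mr\binom m{g-r}$.
\end{lemma}

\subsection{An exact conditional p-value}

\begin{theorem}\label{thm:law}
Assume \eqref{eq:model}. Let $T$ be a dendrogram with a node $C$ for which $H_{0,1}(C)$ holds. For any linkage,
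\[
\bbP(R=r\mid\cA,T)=\pi(r):=\frac{\ell(r)\,w_T(X(r;\cA))}{\sum_{r'}\ell(r')\,w_T(X(r';\cA))}.
\]
\end{theorem}

Let $\zeta$ be an independent uniform variable on $[0,1]$, and define
\begin{equation}\label{eq:pval}
F=\sum_{r>R}\pi(r)+\zeta\,\pi(R),\qquad \pv(C)=2\min(F,1-F).
\end{equation}

\begin{theorem}\label{thm:exact}
Under the conditions of Theorem \ref{thm:law}, $\bbP(\pv(C)\le\alpha\mid T)=\alpha$ for all $\alpha\in[0,1]$.
\end{theorem}

In place of the integral in \cite{WBP}, this p-value needs at most $m+1$ evaluations of $w_T$. The proofs use no property of $w_T$, so they also cover deterministic clustering. One may equally replace $T$ by the merges up to the formation of $C$.

\section{Using conditional p-values to bound the number of clusters}\label{sec:K}

\subsection{The parity test}

Rejecting $H_{0,1}$ at many nodes does not show that $K^*>2$, since two true clusters can make many nodes impure. We therefore test $H_{0,k}$ directly. For a set $\Gamma$ of $k+1$ rows, define the \emph{parity}
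\[
\chi_\Gamma(X)=\prod_{i<i'\text{ in }\Gamma}\sign\{(U_i-U_{i'})(V_i-V_{i'})\}.
\]
Exchanging the $V$-values of any two rows of $\Gamma$ negates $\chi_\Gamma$. Under $H_{0,k}$, two rows of $\Gamma$ share a label, so one such exchange preserves the distribution of $X$. Before selection, therefore, the parity is symmetric about zero, although we do not know which two rows are responsible.

To \emph{rearrange} $\Gamma$ is to permute its $V$-values and, separately, its $Z$-values. We select groups that have little influence on the dendrogram, using an integer parameter $L>k$.
\begin{enumerate}
\item Call a node \emph{early} if it has at most $L$ rows and is either a singleton or formed at a level of at least $n/L$. The maximal early nodes are the \emph{blocks}. They partition the rows.
\item From each block $A$ with more than $k$ rows, draw a uniformly random subset $\Gamma$ of size $k+1$.
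\item Keep $\Gamma$ if all entries of the rows in $A$ lie in $[-L,L]$, and all points $(U_i,V_{i'},Z_{i''})$ with $i,i',i''\in\Gamma$ lie in the convex hull of the rows in $A\setminus\Gamma$.
\end{enumerate}
Rearranging the drawn subsets does not change which of them are kept. Let $\Gamma_1,\dots,\Gamma_m$ now denote the kept groups contained in $C$. We undo the selection by inverse weighting:
\[
Y_l(X)=\chi_{\Gamma_l}(X)\,\frac{\min_{X'}w_T(X')}{w_T(X)},\qquad S(X)=\sum_{l=1}^mY_l(X),
\]
where $X'$ ranges over the rearrangements of $\Gamma_l$ alone.

Let $\omega$ specify one pair of rows in each group. Consider the $2^m$ matrices obtained from $X$ by exchanging, or not, the $V$-values within each pair. Let $\nu_\omega$ give them probabilities proportional to $w_T$. Define
\[
\pv_k(C)=\max_\omega\Big[\nu_\omega\{|S|>|S(X)|\}+\zeta\,\nu_\omega\{|S|=|S(X)|\}\Big].
\]
For $l\ne l'$, let $J_{ll'}$ be the largest change in $Y_{l'}$ caused by rearranging $\Gamma_l$, over all arrangements of the groups. Put $J=\sum_{l\ne l'}J_{ll'}$.

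\begin{theorem}\label{thm:parity}
Assume \eqref{eq:model}, and take any linkage, any $\tau>0$ and any $1\le k<L$. If $C$ is a node of $T$ and $H_{0,k}(C)$ holds, then
\[
\bbP(\pv_k(C)\le\alpha\mid T)\le\alpha\quad\text{for all }\alpha\in[0,1],
\]
with equality when $k=1$. Moreover, for all data,
\begin{equation}\label{eq:cheb}
\pv_k(C)\le\frac{m+J}{S(X)^2}.
\end{equation}
\end{theorem}

The sum defining $\pv_k$ has exponentially many terms. The right side of \eqref{eq:cheb}, with any upper bound for $J$, is also a valid p-value, and it is the one we analyze below.

\subsection{A lower confidence bound}

With the convention $\max\emptyset=0$, let
\[
\widehat K(C)=1+\max\{1\le k<L:\pv_k(C)\le2^{-k}\alpha\},\qquad\widehat K=\widehat K([n]).
\]

\begin{theorem}\label{thm:K}
Assume \eqref{eq:model}. For any linkage, any $\tau>0$, any dendrogram $T$ and any node $C$ of $T$, we have $\bbP(\widehat K(C)>K^*(C)\mid T)\le\alpha$. In particular,
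\[
\bbP(\widehat K>K^*\mid T)\le\alpha.
\]
\end{theorem}

No separation is assumed, and the dendrogram may contain any number of wrong merges.

\section{Power and its limits}\label{sec:power}

We measure power in the Gaussian model, where a test that assumes normality has the greatest advantage. Let the rows be independent draws from
\begin{equation}\label{eq:mix}
\sum_{a=1}^K\pi_a\,\mathcal N(\theta_a,I_p),\qquad\pi_a\ge\pi_0,\quad\|\theta_a\|\le D.
\end{equation}
Given the labels, this is the model of \cite{WBP}. With $U$ and $V$ as the first two coordinates, define the separation
\[
\cD=\prod_{a<a'}|\theta_{a1}-\theta_{a'1}|\,|\theta_{a2}-\theta_{a'2}|.
\]
Throughout, $p$, $K\ge2$, $D$, $\pi_0$, $\tau$ and $\alpha,\beta,\varepsilon\in(0,1)$ are fixed.

\begin{theorem}\label{thm:power}
Use complete linkage with Euclidean distance, Ward or centroid linkage with squared Euclidean distance, or average linkage with squared Euclidean or Manhattan distance. For every sufficiently large $L$ there is a constant $\Lambda$ with the following property. For all large $n$, every mixture \eqref{eq:mix} with $\cD\ge\Lambda/\sqrt n$, and every step $t$,
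\[
\bbP\big(|C^{(t)}|\ge\varepsilon n\ \text{ and }\ \pv_{K-1}(C^{(t)})>\alpha\big)\le\beta.
\]
Moreover, $\bbP(\widehat K=K)\ge1-\alpha-\beta$.
\end{theorem}

The closed-form test of Section \ref{sec:pvals} attains the same rate at the root, up to a logarithmic factor when $p=2$. The next result covers complete, average and minimax linkage with Euclidean distance.

\begin{theorem}\label{thm:root}
Suppose that the linkage satisfies
\[
|d(M;X)-d(M;X')|\le2\max_i\|X_i-X_i'\|,\qquad
d((A,B);X)\ge\frac1{2|A||B|}\sum_{i\in A,\,i'\in B}\|X_i-X_{i'}\|.
\]
In \eqref{eq:pval}, take $C=[n]$ and $m=\lfloor n/4\rfloor$, and let $G$ be the rows whose $U$-value exceeds the sample median. Let $\lambda_n=\log n$ if $p=2$, and $\lambda_n=1$ otherwise. There is a constant $\Lambda$ such that, for all large $n$, $\bbP(\pv([n])\le\alpha)\ge1-\beta$ under every equal-weight mixture with centers $\pm\delta$, $\|\delta\|\le D$ and $\cD\ge\Lambda\sqrt{\lambda_n/n}$.
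\end{theorem}

The rate $n^{-1/2}$ cannot be improved, and assumption \eqref{eq:model} cannot simply be dropped.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that, for all large $n$, some mixture \eqref{eq:mix} with $\cD\ge c/\sqrt n$ has the following property. Every test of level $\alpha$ for the null hypothesis of $K-1$ Gaussian components with covariance $I_p$ has power at most $\alpha+\varepsilon$ against it.
\item Suppose that a test has level $\alpha$ whenever the rows are i.i.d.\ copies of a linear image of a vector with independent, smooth, sub-Gaussian coordinates. Then its power is at most $\alpha$ against every mixture \eqref{eq:mix} with $K=2$.
\end{enumerate}
\end{proposition}

Part (a) applies even to unconditional tests that know the noise distribution. So in Theorem \ref{thm:power}, neither conditioning nor giving up normality costs anything in rate. Part (b) shows that one may drop independence, as in \cite{CG}, or normality, as here, but not both. Its proof applies equally to asymptotic levels.

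The separation $\cD$ vanishes if two centers agree in one of the two features. In the spherical Gaussian model this is easily avoided. A random rotation of the features preserves the model and all Euclidean distances. With probability at least $1-\beta$, it gives $\cD\ge c\prod_{a<a'}\|\theta_a-\theta_{a'}\|^2$. Two clusters are then detected at distance of order $n^{-1/4}$.

\section{Conclusion}

Exact inference for the randomized dendrogram does not need Gaussian noise, and a bound on the number of clusters does not need the dendrogram to be correct.

Our validity results hold for every linkage, but the power results are narrower. For average linkage with unsquared Euclidean distance, and for minimax linkage, we treat only the root. For single linkage we prove no power bound. The rate in Theorem \ref{thm:power} is optimal in the worst case at a given $\cD$. When three or more centers are close together, unconditional methods may be more sensitive. Our constants are large, and we make no claim about power in small samples. Finally, $\widehat K=K^*$ does not imply that cutting the dendrogram recovers the true partition, as Proposition \ref{prop:T}(a) shows.

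\appendix
\section{Proofs}

Below, $c$ denotes a positive constant that may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on the fixed parameters. They do not depend on $n$, on $\Lambda$ or on the mixture.

\subsection{Proofs of Lemma \ref{lem:soft} and Proposition \ref{prop:T}}

\begin{proof}[Proof of Lemma \ref{lem:soft}]
The $y_M$ are nonnegative with average $1/\tau$. By Jensen's inequality, the average of $e^{-y_M}$ lies in $[e^{-1/\tau},1]$. This gives the first bound in (a). Multiplying over steps gives the second, and summing over $\{M:y_M>x\}$ gives the tail bound $e^{1/\tau-x}$. For (b), the average of $y_M$ over the set is at most $1/(\rho\tau)$, and Jensen's inequality applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
(a) Consider one of the first $\lfloor n/4\rfloor$ steps, and suppose that no wrong merge has occurred. The two labels are carried by $b_1$ and $b_2$ clusters, with $b_1,b_2\in[n/4,n/2]$. The fraction of wrong pairs is at least $2b_1b_2/(b_1+b_2)^2\ge4/9$. Now apply Lemma \ref{lem:soft}(b).

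(b) Since $y_M\le|\cM|/\tau$, every merge history has probability at least some $c(n,\tau)>0$, whatever the data. Let $j=\lfloor n_{\min}\rfloor+1$. Fix a history that builds one cluster of size $j$ from each label and merges the two at step $t=2j-1$. The $F$ statistic of this merge tends to infinity in probability. The selection weights in Theorem 1 of \cite{WBP} lie in $[c(n,\tau),1]$, so their p-value tends to zero in probability. On this history their procedure therefore stops by step $t$ with probability tending to one. It then returns at least $n-t+1>2$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:hyper} and Theorems \ref{thm:law} and \ref{thm:exact}}

Under the null, the $V_i$ with $i\in C$ are i.i.d.\ and independent of all other entries. Condition on those entries and on the sorted values. The vector of ranks is then uniform over its $N!$ possibilities. Given the ranks, the pair of orderings is uniform over $R!\,(m-R)!\,(g-R)!\,(m-g+R)!$ possibilities.

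The ranks and orderings correspond bijectively to $R$ together with the remaining components of $\cA$. The inverse map is the construction of $X(r;\cA)$. So, for fixed $\cA$, the value $R=r$ has probability proportional to
\[
\{r!\,(m-r)!\,(g-r)!\,(m-g+r)!\}^{-1}\propto\ell(r).
\]
This proves Lemma \ref{lem:hyper}.

Now fix $T$, which fixes $C$, $m$ and the rule for $G$. Given $\cA$ and $R=r$, the algorithm returns $T$ with probability $w_T(X(r;\cA))$. Bayes' rule gives Theorem \ref{thm:law}. By the randomized probability integral transform, $F$ is uniform given $(\cA,T)$, and hence so is $\pv(C)$. This proves Theorem \ref{thm:exact}.\qed

\subsection{Proofs of Theorems \ref{thm:parity} and \ref{thm:K}}

Fix $T$ and the subsets drawn in step 2, which are independent of $X$ given $T$. Under $H_{0,k}(C)$, each drawn subset of $C$ contains two rows with the same label. Fix one such pair in each, and call this choice $\omega^*$.

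By \eqref{eq:model}, the distribution of $X$ before selection is invariant under the exchanges in $\omega^*$. The set of kept groups is constant on the orbit of $X$ under these exchanges. Condition on this orbit, on the entries of the discarded subsets, and on $T$. By Bayes' rule, $X$ then has distribution $\nu_{\omega^*}$. So the term $\omega=\omega^*$ in $\pv_k(C)$ is conditionally uniform, and $\pv_k(C)$ is at least this term. When $k=1$ it is the only term.

For \eqref{eq:cheb}, fix any $\omega$. The exchange in $\Gamma_l$ negates $w_TY_l$, so under $\nu_\omega$ the variable $Y_l$ has mean zero given the other groups. For $l'\ne l$, let $Y_{l'}^{(l)}$ be $Y_{l'}$ evaluated with $\Gamma_l$ in a fixed arrangement. Since $|Y_l|\le1$,
\begin{equation}\label{eq:cov}
\bbE[Y_lY_{l'}]=\bbE\big[Y_l\,(Y_{l'}-Y_{l'}^{(l)})\big]\le J_{ll'}.
\end{equation}
Hence $\bbE S^2\le m+J$, and Chebyshev's inequality gives \eqref{eq:cheb}.

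Finally, $\widehat K(C)>K^*(C)$ requires $\pv_k(C)\le2^{-k}\alpha$ for some $k\ge K^*(C)$. All these nulls are true, so a union bound proves Theorem \ref{thm:K}.\qed

\subsection{Proof of Theorem \ref{thm:power}}

Here $k=K-1$, so the groups have $K$ rows. Let $\bbP_0$ be the law under which $X$ follows \eqref{eq:mix} and $T\sim u$ is independent of $X$. Call an event \emph{negligible} if its $\bbP_0$-probability is at most $e^{-n/\tau-n}$ for large $n$. By Lemma \ref{lem:soft}(a), its true probability is then at most $e^{-n}$.

Call a set $\Gamma$ of $K$ rows \emph{regular} if its $U$-values are pairwise at least $\eta$ apart, and so are its $V$-values. Call a set $A$ of rows \emph{good} if it contains a regular $\Gamma$ all of whose rearranged rows lie in the convex hull of $A\setminus\Gamma$. Supersets of good sets are good.

\paragraph{Step 1: large samples are good.}
\emph{For each $\kappa\in(0,1)$ there are $\eta>0$ and $j_0$ such that $j\ge j_0$ independent rows fail to be good with probability at most $\kappa^j$.}

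Take a cube $Q$ of probability at least $1-\kappa/4$, and divide it into cells of side $\eta$. We claim that, for small $\eta$, the sample is good whenever the occupied cells have total volume at least $\kappa/4$.

Let $H$ be the convex hull of the sample points in $Q$. The $2r$-neighborhood of the boundary of a convex subset of $Q$ has volume $O(r)$. Fix $r$ so that this volume is at most $\kappa/8$. Call a sample point in $Q$ \emph{deep} if it is more than $r$ from $\partial H$. If $\eta\sqrt p\le r$, the cells containing deep points have volume at least $\kappa/8$.

Cover $Q$ by a fixed finite family of axis-parallel cubes of diameter at most $r$. One of them, $Q'$, contains deep points whose cells have volume at least $c$, where $c$ does not depend on $\eta$. The cells that come within $\eta$ of a given $U$-value or $V$-value have volume $O(\eta)$. So for small $\eta$ we can greedily select a regular set of deep points in $Q'$. Its rearranged rows lie in $Q'\subseteq H$. Its points are not vertices of $H$, so removing them leaves $H$ unchanged. This proves the claim.

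The density of a row is at most one. A sample that is not good therefore lies in a set of probability at most $\kappa/2$, formed by $Q^c$ and some of the cells. Let $j_0$ be the number of cells. A union bound gives $2^{j_0}(\kappa/2)^j\le\kappa^j$.

\paragraph{Step 2: every large node contains many regular groups.}
Consider the event that some disjoint nodes, each of size at least $j_0$ and not good, cover at least $\varepsilon n/2$ rows. A dendrogram has fewer than $4^n$ families of nodes, so this event has $\bbP_0$-probability at most $4^n\kappa^{\varepsilon n/2}$. Fix $\kappa$ small enough to make it negligible, and work on its complement. This also fixes $\eta$ and $j_0$.

Let $0<\gamma\le\varepsilon/(16j_0)$. Fix a set $C$ with $N\ge\varepsilon n$ rows, and put $x=N/(8j_0)$. Suppose that $C$ is a node containing at most $\gamma n$ minimal good nodes. The maximal non-good nodes in $C$ partition it. Those of size less than $j_0$ cover at least $N/2$ rows, so there are at least $4x$ of them. Each is merged either with a good cluster, or with a non-good cluster to form a minimal good node. The second case accounts for at most $2\gamma n\le x$ of them. Hence at least $x$ merges inside $C$ involve a good cluster and occur while $C$ is divided into at least $x$ clusters.

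Under $\bbP_0$, given $X$ and given that $C$ is a node, the sequence of merges inside $C$ is uniform. In the situation just described, $C$ never contains more than $\gamma n$ good clusters. So a step with at least $x$ clusters involves a good one with probability at most $2\gamma n/x\le16\gamma j_0/\varepsilon$. A union bound over $C$ and over the set of such steps gives probability at most
\[
4^n\,(16\gamma j_0/\varepsilon)^{\varepsilon n/(8j_0)}.
\]
This is negligible for small $\gamma$. Thus, with probability tending to one, every node of size at least $\varepsilon n$ contains more than $\gamma n$ minimal good nodes.

These nodes are disjoint. At most $n/L$ of them have more than $L$ rows, and at most $n/L$ are formed below level $n/L$. Take $L\ge4/\gamma$. Then at least $2n/L$ of them are early, so each large node contains at least $2n/L^2$ good blocks. For large $L$, Gaussian tails ensure that at most $n/L^2$ rows have an entry outside $[-L,L]$, with probability tending to one. In each remaining good block, the drawn subset is regular and kept with probability at least $2^{-L}$, independently. Chernoff's bound and a union bound over nodes now show that, with probability tending to one,
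\begin{equation}\label{eq:many}
\text{every node of size at least $\varepsilon n$ contains at least $cn$ kept regular groups.}
\end{equation}
From now on $L$ is fixed.

\paragraph{Step 3: the temperature is bounded.}
Each of the listed linkages satisfies
\begin{equation}\label{eq:link}
\tfrac12\min(1,|\bar U_A-\bar U_B|)^2\le d(A,B)\le4\sqrt p\,\min(|A|,|B|)\Big(1+\max_{i\in A\cup B}\|X_i\|^2\Big),
\end{equation}
where $\bar U_A$ is the mean of $U$ over $A$.

At a level $b\ge n/L$, at least $b/2$ clusters have size at most $2L$. Under $\bbP_0$, given $T$, their means $\bar U_A$ are independent, with densities at most $\sqrt{2L}$. The probability that, at some such level, $b/4$ of these means fall in an interval of length $2\eta'$ is at most
\[
n2^n\big(4\eta'\sqrt{2L}\big)^{n/(4L)-1}.
\]
This is negligible for small $\eta'$. Otherwise at least one eighth of all pairs have $|\bar U_A-\bar U_B|>\eta'$, and $\bar d\ge c$. Rearrangements do not move $U$, so this bound holds for every arrangement.

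Put $q_B=1+\sum_{i\in B}\|X_i\|^2$, computed at the observed data. With probability tending to one, $\sum_Bq_B=O(n)$ at every level. Rearrangements affect only bounded rows. So \eqref{eq:link} gives, for every arrangement,
\begin{equation}\label{eq:dbound}
d(A,B)=O\big(\min(|A|,|B|)\,(q_A+q_B)\big).
\end{equation}
Summing over pairs gives $\bar d=O(1)$ at levels $b\ge n/L$. By Lemma \ref{lem:soft}(a) and Markov's inequality, the observed dissimilarities of the pairs chosen at these levels sum to $O(n)$, with probability at least $1-\beta/4$. We work on these events in Step 4.

\paragraph{Step 4: the groups interact weakly.}
Let $\sigma=(\sigma_1,\dots,\sigma_m)$ describe the arrangement of the groups, and let $\Delta_l$ denote any difference in the coordinate $\sigma_l$. We show that, uniformly in $\sigma$ and $l\ne l'$,
\begin{equation}\label{eq:weak}
\Delta_l\log w_T=O(1),\qquad\Delta_l\Delta_{l'}\log w_T=O(1/n).
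\end{equation}

If a cluster $A$ contains the block of $\Gamma_l$, then $d(A,B)$ does not depend on $\sigma_l$. For complete linkage, this is because $d$ depends only on the convex hulls, which step 3 of the selection protects. For the other linkages, it is because $d$ depends only on the multiset of values of each feature in each cluster. So $d(M)$ depends on $\sigma_l$ only if $M$ contains a \emph{piece}, meaning a proper subset of that block. In particular, steps below level $n/L$ contribute nothing to \eqref{eq:weak}.

Fix a step at a level $b\ge n/L$. Call a function $f(\sigma)$ \emph{flat} if
\[
f=O(1),\qquad\Delta_lf=O(n^{-1}),\qquad\Delta_l\Delta_{l'}f=O(n^{-2}).
\]
Flatness is preserved by composition, in the following sense. Let $f$ be flat with values in a compact interval. Let $\Phi(x,\sigma)$ and its first two $x$-derivatives be flat, uniformly for $x$ in that interval. Then $\Phi(f(\sigma),\sigma)$ is flat. To see this, take the four arrangements in a mixed difference, and interpolate $f$ and $\Phi(x,\cdot)$ bilinearly over the unit square. By the chain rule, the composite has first derivatives $O(n^{-1})$ and mixed derivative $O(n^{-2})$.

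Each block has at most $L$ pieces. So $O(n)$ of the $\binom b2$ pairs depend on $\sigma_l$. By \eqref{eq:dbound}, a pair formed by a piece and a cluster $B$ has $d=O(q_B)$, so these dissimilarities sum to $O(n)$. At most $L^2$ pairs depend on both $\sigma_l$ and $\sigma_{l'}$, and they have $d=O(1)$. Hence $\bar d$ is flat. By Step 3, $\vartheta=1/(\tau\bar d)$ is flat and lies in a compact subinterval of $(0,\infty)$.

The same count applies to $\Phi(x,\sigma)=|\cM|^{-1}\sum_Me^{-xd(M)}$ and its $x$-derivatives, whose summands are bounded. So $\Phi(\vartheta,\sigma)$ is flat. It is at least $e^{-1/\tau}$, so its logarithm is flat too. If $M$ is the chosen pair, the step contributes
\[
-\vartheta\,d(M)-\log\Phi(\vartheta,\sigma)-\log|\cM|
\]
to $\log w_T$. Summed over at most $n$ steps, the second term satisfies \eqref{eq:weak}.

For the first term there are two cases. If $M$ is not a merge inside the block of some $\Gamma_l$, then $d(M)$ is constant in $\sigma$. These constants sum to $O(n)$ by Step 3, so flatness of $\vartheta$ gives \eqref{eq:weak} for these steps. If $M$ is a merge inside the block of $\Gamma_l$, then $d(M)=O(1)$ and it depends only on $\sigma_l$. The first and mixed differences of $\vartheta\,d(M)$ are then $O(1)$ and $O(n^{-1})$ if they involve $l$, and $O(n^{-1})$ and $O(n^{-2})$ otherwise. Each block has fewer than $L$ such merges. This proves \eqref{eq:weak}.

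\paragraph{Step 5: the parities are biased.}
Write the density of component $a$ as $f_a(u)g_a(v)h_a(z)$. For a group with values $(u_i,v_i,z_i)_{i\le K}$, let $\varphi_l(\sigma_l)$ be proportional to the product of the mixture densities of its rearranged rows, normalized to sum to one. Put $\xi_l=\sum_{\sigma_l}\varphi_l(\sigma_l)\chi_{\Gamma_l}$. For a vector $x$, write $\mathsf V(x)=\prod_{i<i'}(x_{i'}-x_i)$.

Expand the product over the labels of the $K$ rows. The signed sum over permutations of $V$ is a determinant, which vanishes unless the labels are distinct. The sum over permutations of $Z$ is a permanent, which does not depend on the order of the labels. The signed sum over the order of the labels gives a second determinant. Hence
\[
\xi_l=\frac{\prod_a\pi_a}{\mathcal Z}\,\sign\{\mathsf V(u)\mathsf V(v)\}\,\det[f_a(u_i)]\,\det[g_a(v_i)]\,\per[h_a(z_i)],
\]
where the normalizing constant satisfies $\mathcal Z\le(K!)^2$. The Harish-Chandra formula \cite{HC} states that, for $x,x'\in\mathbb R^K$,
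\[
\det[e^{x_ix'_a}]=\frac{\mathsf V(x)\mathsf V(x')}{\prod_{j<K}j!}\int e^{\operatorname{tr}(\operatorname{diag}(x)\,O\operatorname{diag}(x')\,O^*)}\,dO,
\]
where $dO$ is Haar probability measure on the unitary group. The integral is bounded below for bounded $x$ and $x'$. It follows that every $\xi_l$ has the sign of $\mathsf V(\theta_{\cdot1})\mathsf V(\theta_{\cdot2})$, and that $|\xi_l|\ge c\cD$ for every kept regular group.

\paragraph{Step 6: conclusion.}
Take $C=C^{(t)}$ with $|C|\ge\varepsilon n$. Condition on $T$, on the drawn subsets, and on $X$ up to rearrangement of $\Gamma_1,\dots,\Gamma_m$. The properties \eqref{eq:many} and \eqref{eq:weak} are determined by this information. For large $n$, they fail with probability at most $\beta/2$. Assume that they hold.

The conditional law of $\sigma$ is proportional to $w_T(\sigma)\prod_l\varphi_l(\sigma_l)$. Therefore
\[
\bbE[Y_l\mid\sigma_{-l}]=\xi_l\,\kappa_l,\qquad
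\kappa_l=\frac{\min_{\sigma_l}w_T(\sigma)}{\sum_{\sigma_l}\varphi_l(\sigma_l)\,w_T(\sigma)}.
\]
By \eqref{eq:weak}, $c\le\kappa_l\le1$, and rearranging another group changes $Y_l$ and $\kappa_l$ by $O(1/n)$. In particular, $m+J=O(n)$. The argument of \eqref{eq:cov}, applied to the centered variables $Y_l-\xi_l\kappa_l$, gives
\[
\bbE\Big(S-\sum_l\xi_l\kappa_l\Big)^2=O(n).
\]
By \eqref{eq:many} and Step 5, $|\sum_l\xi_l\kappa_l|\ge cn\cD\ge c\Lambda\sqrt n$. So $|S|\ge(c\Lambda-O(1))\sqrt n$ with conditional probability at least $1-\beta/2$. For large $\Lambda$, \eqref{eq:cheb} then gives $\pv_{K-1}(C)\le2^{-(K-1)}\alpha$.

This proves the first claim. At the root it gives $\bbP(\widehat K\ge K)\ge1-\beta$. Theorem \ref{thm:K}, applied given the labels, gives $\bbP(\widehat K>K)\le\alpha$.\qed

\subsection{Proof of Theorem \ref{thm:root}}

Assume $\delta_1,\delta_2>0$, so that $\cD=4\delta_1\delta_2$. The case $\delta_1\delta_2<0$ is the same with the two tails exchanged. Put $h=c_1/\sqrt{n\lambda_n}$ and $s=\lfloor c_2nh\rfloor$, for small constants $c_1$ and $c_2$. Neither $C$ nor $G$ depends on $T$, so we may construct the matrices $X(r)=X(r;\cA)$ before running the algorithm. For large $\Lambda$ and $n$, the following three properties hold together with probability at least $1-\beta/4$.

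\emph{(i) $2R-g\ge cn\cD$.}
The density of $(U,V)$ is the product of its marginals times $1+\tanh(\delta_1u)\tanh(\delta_2v)$. Let $q$ be the upper quartile of $V$. Then
\[
\bbP(U>0,\ 0<V\le q)-\bbP(U>0,\ -q<V\le0)\ge c\,\delta_1\delta_2.
\]
By the Vapnik--Chervonenkis bound, the empirical measure is within $O(n^{-1/2})$ of the true one on all rectangles, with probability at least $1-\beta/8$. This also controls the sample quartiles. So $(2R-g)/n$ is within $O(n^{-1/2})$ of the displayed difference.

\emph{(ii) If $|r-R|\le s$, each row of $X(r)$ is within $h$ of the same row of $X$.}
With probability tending to one, the sample median of $U$ is in $(-1,1)$, and the window values are in $[-D-2,D+2]$. Cover this range by consecutive intervals of length $h/3$. The density is bounded below on compact sets. So, by Chernoff's bound and for small $c_2$, each interval contains the $V$-values of more than $s$ rows with $U>1$, and of more than $s$ rows with $U<-1$, with probability tending to one.

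In passing from $R$ to $r$, the number of ranks of $G_1$ below any threshold changes by at most $s$. The order within $G_1$ is preserved. Hence at most $s$ of the original ranks of $G_1$ lie strictly between the old and new ranks of a row of $G_1$. Its value therefore moves by at most $h$. The same argument applies to $G_0$.

\emph{(iii) There are numbers $\rho_b$ with $\sum_{b=2}^n\rho_b^{-2}=O(n\lambda_n)$ such that every partition of the rows of $X$ into $b$ clusters has $\bar d\ge\rho_b$.}
Define $r_b$ by $n(2r_b)^p=(b-1)/(2e^2)$. The density is at most one. So a given row has more than $(b-1)/2$ other rows within distance $r_b$ with probability at most $e^{-(b-1)/2}$. With probability tending to one, this happens for no row and no $b\ge1+5\log n$. Any $b$ rows then have mean pairwise distance at least $r_b/2$. Choosing a random representative from each cluster gives $\bar d\ge r_b/4\ge c(b/n)^{1/p}$.

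For smaller $b$, note that the mean distance between all rows is at least $c$, by the case $b=n$. The mean distance within a cluster is at most twice its mean distance to any other cluster. So some two clusters have mean distance at least $c$, and $\bar d\ge c/b^2$. Summing these two bounds over $b$ gives (iii).

\medskip
Fix $X$ and $\cA$ satisfying (i)--(iii), and let $X'=X(r)$ with $|r-R|\le s$. Consider a step at level $b$, with any history, and put $\epsilon_b=2h/\rho_b$. For small $c_1$ we have $\epsilon_b\le1/2$. The scores $y$ and $y'$ of $X$ and $X'$ then satisfy
\[
|y_M'-y_M|\le2\epsilon_b\{1/\tau+\min(y_M,y'_M)\}.
\]
The Kullback--Leibler divergence between the two softmax laws is $\int_0^1(1-x)\operatorname{Var}_x(y'-y)\,dx$, where the variance is under the softmax law of $(1-x)y+xy'$. This vector is nonnegative with average $1/\tau$, so Lemma \ref{lem:soft}(a) applies to it. The divergence is therefore $O(\epsilon_b^2)$. By the chain rule and (iii), the laws of $T$ under $X$ and $X'$ have divergence $O(c_1^2)$. By Pinsker's inequality, their total variation distance is at most $\beta/8$ for small $c_1$.

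Define
\[
W_+(T)=\sum_{r\ge R}\ell(r)\,w_T(X(r)),\qquad W_-(T)=\sum_{r=R-s}^{R-1}\ell(r)\,w_T(X(r)).
\]
Let $a_+$ and $a_-$ be the corresponding sums of $\ell(r)$ alone. Then $\pv([n])\le2W_+/W_-$. Since $\sum_TW_+(T)=a_+$, Markov's inequality gives $W_+\le4a_+w_T(X)/\beta$, except with probability $\beta/4$. The distribution $W_-/a_-$ is within $\beta/8$ of the law of $T$ in total variation. So $W_-\ge a_-w_T(X)/2$, except with probability $\beta/4$. Outside these events, $\pv([n])\le16a_+/(\beta a_-)$.

Finally, for $r\ge(g+1)/2$,
\[
\frac{\ell(r-1)}{\ell(r)}=\frac r{g-r+1}\cdot\frac{m-g+r}{m-r+1}\ge1+\frac{2r-g-1}m.
\]
For large $\Lambda$, (i) gives $4s\le2R-g$. So $\ell(r-s)\ge(1+x)\,\ell(r)$ for all $r\ge R$, where $x=s(2R-g)/(2m)\ge c\Lambda$. Summing over $r\ge R$ gives $(1+x)a_+\le a_++a_-$. Thus $\pv([n])\le16/(\beta x)\le\alpha$ for large $\Lambda$.\qed

\subsection{Proof of Proposition \ref{prop:limits}}

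(a) Let $v=(1,1,0,\dots,0)$ and $\delta=xv$, where $x^2=\varepsilon/\sqrt{2n}$. Take equal weights, with centers $\pm\delta$ and $jDv/(2K)$ for $1\le j\le K-2$. Then $\cD\ge cx^2$ for large $n$.

Moving both centers $\pm\delta$ to the origin gives a mixture with $K-1$ components. The $\chi^2$ divergence of $\frac12\mathcal N(\delta,I_p)+\frac12\mathcal N(-\delta,I_p)$ from $\mathcal N(0,I_p)$ is $\cosh(\|\delta\|^2)-1\le4x^4$. By convexity, this also bounds the Kullback--Leibler divergence between the two full mixtures. By Pinsker's inequality, the laws of the two samples are within $x^2\sqrt{2n}=\varepsilon$ in total variation. This bounds the difference in rejection probabilities of any randomized test.

(b) Choose an orthonormal basis whose first vector is parallel to $\theta_1-\theta_2$. In this basis, a draw from the mixture has independent, smooth, sub-Gaussian coordinates. So the mixture is itself one of the null distributions.\qed

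\end{document}
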